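\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times,a4wide,enumerate,amsmath,amssymb,amsthm,hyperref}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{setup}[thm]{Set-up}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\FF}{\mathbb{F}}
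\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rb}{\overline{\rho}}

\title{Projective images of symplectic Galois representations\\
and the inverse Galois problem: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-de-Reyna, Dieulefait and Wiese showed that inner twists govern the field of
definition of a projective symplectic representation. From this they obtained the
projective residual images of compatible systems with huge image, and an
application to the inverse Galois problem.

We give short, self-contained proofs of their four main theorems. The two theorems
on huge images become independent of the other two, and their hypothesis on
inertia at~$\ell$ turns out to be unnecessary.
\end{abstract}

\section{Introduction}

This article is concerned with the results of Arias-de-Reyna, Dieulefait and
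Wiese in~\cite{ADW}, which underlie their work on $\PSp_n(\FF_{\ell^d})$ and
$\PGSp_n(\FF_{\ell^d})$ as Galois groups over~$\QQ$. Our aim is to prove the same
results with fewer tools.

There are three steps, and each can be shortened.
\begin{enumerate}[(1)]
\item A projective representation has to be descended to the field fixed by its
inner twists. In~\cite{ADW} one first normalises the representation with respect
to all its inner twists and then applies Hilbert's Satz~90. We use only that a
matrix normalising an absolutely irreducible subgroup of $\GL_n(E)$ is
proportional to a matrix over~$E$. This has a three-line proof. It also replaces
the uses in~\cite{ADW} of the Skolem--Noether theorem and of Hua's classification
of the automorphisms of symplectic groups.

\item The inner twists of a compatible system have to be compared with those of
its reductions. The delicate point is ramification at~$\ell$. We settle it by
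observing that a set contained in a short arc of the circle is not invariant
under a nontrivial rotation. The comparison is then made directly, with no
study of the inner twists of the $\ell$-adic members.

\item When the residual image is huge, its field of definition has to be found.
We read it off from the function $\mathrm{trace}^2/\mathrm{multiplier}$, which is
insensitive to scalars. This requires neither the descent theorem, nor step~(2),
nor any information at~$\ell$.
\end{enumerate}
Several of the ingredients are classical. Their sources, and the closest earlier
work, are indicated at the start of each section.

\subsection*{Statement of the results}

The four theorems below correspond to Theorems 1.1--1.4 of~\cite{ADW}. We state
them here for symplectic representations; the first two are also proved
for~$\GL_n$. In the last three, $\rho_\bullet=(\rho_\lambda)_\lambda$ is a
symplectic compatible system of representations of the absolute Galois group of a
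number field, with coefficients in a Galois number field $L/\QQ$. Its multiplier
is a finite order character~$\psi$ times a power of the cyclotomic character, and
its Frobenius traces are denoted~$a_\fp$.

\begin{thm}\label{thm:main1}
Let $L/K$ be a Galois extension, with $K$ finite or $\ell$-adic, and let
$\rho:G\to\GSp_n(L)$ be (residually) absolutely irreducible on the common kernel
$I_{[\rho]}$ of the characters in its inner twists. Then the field $K_{[\rho]}$
fixed by the inner twists is the smallest field between $K$ and~$L$ over which a
conjugate of $\rho^\proj$ is defined.
\end{thm}

We prove this as Theorem~\ref{thm:descent}. The next result
(Theorem~\ref{thm:residual}) identifies this field for the reductions of a
compatible system, in terms of the number field $K_{\rho_\bullet}$ fixed by the
inner twists of the system.

\begin{thm}\label{thm:main2}
Suppose that the $\rb_\lambda$ satisfy Assumption~\ref{ass:shape} above~$\ell$,
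with a bound independent of~$\lambda$. Then for all but finitely many $\lambda$
such that $\rb_\lambda$ is absolutely irreducible, $K_{[\rb_\lambda]}$ is the
residue field of $K_{\rho_\bullet}$ at~$\lambda$.
\end{thm}

In~\cite{ADW} the remaining two theorems are deduced from these and carry the
same assumption above~$\ell$. We prove them without it, as
Theorems~\ref{thm:huge} and~\ref{thm:IGP}.

\begin{thm}\label{thm:main3}
For all but finitely many $\lambda$ such that $\rb_\lambda$ has huge image, the
image of $\rb_\lambda^\proj$ is conjugate to $\PSp_n(\FF)$ or $\PGSp_n(\FF)$,
where $\FF$ is the residue field of $K_{\rho_\bullet}$ at~$\lambda$. If there are
infinitely many such~$\lambda$, then $K_{\rho_\bullet}$ is generated by the
numbers $a_\fp^2/\psi(\Frob_\fp)$.
\end{thm}

\begin{thm}\label{thm:main4}
Suppose that $\rb_\lambda$ has huge image for all $\lambda$ above a density one
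set of rational primes, and that $\rho_\bullet$ is maximally induced of order~$p$
at some place. Let $d\mid\frac{p-1}{n}$. Then a positive density set of primes
$\ell$ have a place $\lambda\mid\ell$ at which the image of $\rb_\lambda^\proj$
is $\PSp_n(\FF_{\ell^d})$ or $\PGSp_n(\FF_{\ell^d})$.
\end{thm}

A reader who wants only Theorem~\ref{thm:main4} needs, besides the definitions,
just Lemma~\ref{lem:normaliser}, Proposition~\ref{prop:huge} and
Section~\ref{sec:IGP}. No inner twists occur on that route.

\section{Descent of a projective group representation}\label{sec:group}

In this section we prove Theorem~\ref{thm:main1}. Restricting to $I_{[\rho]}$ is
the idea of~\cite{ADW}, where it is traced back to Ribet and Papier~\cite{Ri}.
For $\GL_n$ over finite fields, see also Glasby, Leedham-Green and
O'Brien~\cite{GLO}, who make use of the derived subgroup, and Jambor
\cite[Theorem~4.1]{Ja}, who needs only the absolute irreducibility of~$\rho$ and
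applies Satz~90 to both matrices and scalars. Lemma~\ref{lem:normaliser} is
folklore. Lemma~\ref{lem:traces} is Th\'eor\`eme~2 of Carayol~\cite{Ca} together
with the symplectic supplement in \cite[Proposition~2.5]{ADW}; we include a
proof so that nothing is left to a reference.

Throughout the article $\bG$ is either $\GL_n$ (the \emph{linear case}) or
$\GSp_n$ (the \emph{symplectic case}). We write $\nu$ for the determinant and put
$w=n$ in the first case. In the second, $\nu$ is the multiplier, defined by
$x^{t}Jx=\nu(x)J$ for the standard alternating matrix~$J$, and $w=2$. Thus
$\nu(cx)=c^w\nu(x)$ for scalars~$c$. We freely use Burnside's theorem: a subgroup
of $\GL_n(L)$ is absolutely irreducible if and only if it spans $M_n(L)$.

\begin{setup}\label{setup}
\begin{itemize}
\item $K$ is a finite field or a finite extension of~$\QQ_\ell$, and $L/K$ is a
Galois extension, possibly infinite.
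\item $\rho:G\to\bG(L)$ is a continuous representation of a topological group,
with entries in a finite extension of~$K$. (The last condition is well known to
be automatic for compact~$G$.) Its projectivisation is $\rho^\proj$.
\item \emph{(Residually) absolutely irreducible} means absolutely irreducible if
$K$ is finite. If $K$ is $\ell$-adic, it means conjugate to a representation over
the valuation ring of~$L$ whose reduction is absolutely irreducible.
\item An \emph{inner twist} of~$\rho$ is a pair $(\gamma,\epsilon)$, with
$\gamma\in\Gal(L/K)$ and $\epsilon:G\to L^\times$ a continuous character, such
that ${}^\gamma\rho$ and $\rho\otimes\epsilon$ are conjugate under $\bG(L)$.
\item The $\gamma$ that occur form an open subgroup $\Gamma_{[\rho]}$. Its fixed
field $K_{[\rho]}$, a finite extension of~$K$, is the \emph{projective field of
definition}. The intersection of the kernels of the $\epsilon$ that occur is a
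normal subgroup $I_{[\rho]}$ of~$G$.
\end{itemize}
\end{setup}

Every inner twist satisfies
\begin{equation}\label{eq:twist}
\gamma(\Tr\rho(g))=\epsilon(g)\Tr\rho(g),\qquad
\gamma(\nu(\rho(g)))=\epsilon(g)^w\,\nu(\rho(g))\qquad(g\in G).
\end{equation}

\begin{lem}\label{lem:normaliser}
Let $E\subseteq L$ be any fields and $H\subseteq\GL_n(E)$ an absolutely
irreducible subgroup. If $x\in\GL_n(L)$ satisfies $xHx^{-1}\subseteq M_n(E)$,
then $x\in L^\times\GL_n(E)$.
\end{lem}

\begin{proof}
Put $y=x^{-1}$. Since $H$ spans $M_n(E)$ over~$E$, we have
$xM_n(E)y\subseteq M_n(E)$. Applied to the matrix units, this says that
$x_{ai}y_{jb}\in E$ for all indices. So $cx\in\GL_n(E)$ for any nonzero entry $c$
of~$y$.
\end{proof}

Note that if $x\in\GSp_n(L)$, then $cx\in\GSp_n(L)\cap\GL_n(E)=\GSp_n(E)$.

\begin{lem}\label{lem:traces}
Let $E$ be a finite field or a finite extension of~$\QQ_\ell$, and $L/E$
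algebraic. Let $H\subseteq\bG(L)$ be a (residually) absolutely irreducible
subgroup on which $\Tr$ and $\nu$ take values in~$E$. Then $H$ is conjugate in
$\bG(L)$ to a subgroup of $\bG(E)$.
\end{lem}

\begin{proof}
Let $R\subseteq R'$ be the fields $E\subseteq L$ in the finite case and their
valuation rings otherwise. After a change of basis, $H$ lies in $\GL_n(R')$ and
contains an $R'$-basis $h_1,\dots,h_{n^2}$ of $M_n(R')$. The trace pairing on
$M_n(R')$ is perfect, so the matrix $(\Tr h_ih_j)$ lies in $\GL_{n^2}(R)$. The
coordinates of any $h\in H$ are obtained from the numbers $\Tr hh_j\in R$ by
inverting this matrix, so they lie in~$R$. Hence $A=\bigoplus Rh_i$ is a ring
containing~$H$, and $A\otimes_RR'=M_n(R')$.

The reduction of~$A$ is therefore central simple over the finite residue field
of~$R$, and by Wedderburn's theorem it is a matrix algebra. As $R$ is complete, a
rank one idempotent lifts to an idempotent $e\in A$. Then $Ae$ is $R$-free of
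rank~$n$, and the $n$-dimensional $M_n(L)$-module $Ae\otimes_RL$ is isomorphic
to~$L^n$. An $R$-basis of $Ae$ thus gives a basis of $L^n$ in which
$H\subseteq\GL_n(E)$.

In the symplectic case, let $B$ be the Gram matrix of the form in this basis. For
$h\in H$ we have $BhB^{-1}=\nu(h)(h^{t})^{-1}\in M_n(E)$, so $cB\in\GL_n(E)$ for
some scalar~$c$ by Lemma~\ref{lem:normaliser}. Pass to a symplectic basis of $E^n$
for~$cB$. The total change of basis takes $J$ to $c^{-1}J$, so it lies in
$\GSp_n(L)$.
\end{proof}

\begin{thm}\label{thm:descent}
In Set-up~\ref{setup}, suppose that $\rho|_{I_{[\rho]}}$ is (residually)
absolutely irreducible. Then $\rho^\proj$ is conjugate under $\bG(L)$ to a
representation into $\bG(K_{[\rho]})/K_{[\rho]}^\times$. Every field between $K$
and~$L$ with this property contains $K_{[\rho]}$.
\end{thm}

\begin{proof}
Put $E=K_{[\rho]}$ and $H=\rho(I_{[\rho]})$. By~\eqref{eq:twist}, $\Tr$ and $\nu$
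take values in~$E$ on~$H$, so by Lemma~\ref{lem:traces} we may assume
$H\subseteq\bG(E)$. Each $\rho(g)$ normalises~$H$, and hence lies in
$L^\times\bG(E)$ by Lemma~\ref{lem:normaliser}.

Now suppose that, after conjugation, $\rho(G)\subseteq L^\times\bG(E')$. For
$\gamma\in\Gal(L/E')$ the matrices $\epsilon(g)={}^\gamma\rho(g)\rho(g)^{-1}$ are
scalar, so $\epsilon$ is a character and $(\gamma,\epsilon)$ is an inner twist.
Thus $\gamma$ fixes~$E$, and $E\subseteq E'$.
\end{proof}

For later use we recall that an $n$-dimensional representation with the same
trace as an absolutely irreducible one of dimension~$n$ is conjugate to it under
$\GL_n$ (see \cite[Proposition~1.1]{Ja} for a short proof). This has the
following consequence.

\begin{lem}\label{lem:criterion}
If $\rho$ is absolutely irreducible, every pair $(\gamma,\epsilon)$
satisfying~\eqref{eq:twist} is an inner twist.
\end{lem}

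\begin{proof}
There is $x\in\GL_n(L)$ with ${}^\gamma\rho=x(\rho\otimes\epsilon)x^{-1}$. In the
symplectic case, $\rho\otimes\epsilon$ preserves both $J$ and $x^tJx$ with the
same multiplier. By Schur's lemma these are proportional, so $x\in\GSp_n(L)$.
\end{proof}

\section{Ramification of inner twists of a Galois representation}\label{sec:galois}

In this section $K\subseteq L$ are finite fields of characteristic~$\ell$,
$F$ is a number field, $\fL\mid\ell$ is a place of~$F$, and $\rho:G_F\to\bG(L)$.
We reprove \cite[Proposition~3.3]{ADW}, replacing the condition $\ell-1>2nk$
required there by $\ell-1>2k$. Comparing exponents at a common niveau is
standard; besides~\cite{ADW}, see for instance \cite[Lemma~3.4]{BCZ}.

Let $\overline\chi_\ell$ be the mod~$\ell$ cyclotomic character, and $\theta_r$ a
fundamental character of niveau~$r$ of the inertia group~$I_\fL$
\cite[\S1.7]{Se}. It has order $\ell^r-1$ and is unique up to raising to a power
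of~$\ell$. The following is \cite[Assumption~3.2]{ADW} with the digits bounded
by~$k$.

\begin{ass}\label{ass:shape}
There are an integer~$t$, a partition $n=r_1+\dots+r_s$ and integers
$b_i=\sum_{j=1}^{r_i}a_{i,j}\ell^{j-1}$ with $0\le a_{i,j}\le k$, such that the
composition factors of $(\rho\otimes\overline\chi_\ell^{\,t})|_{I_\fL}$
over~$\Fbar_\ell$ are the characters $\theta_{r_i}^{b_i\ell^j}$, for
$1\le i\le s$ and $0\le j<r_i$.
\end{ass}

\begin{prop}\label{prop:arc}
If Assumption~\ref{ass:shape} holds and $\ell-1>2k$, then $\epsilon$ is
unramified at~$\fL$ for every inner twist $(\gamma,\epsilon)$ of~$\rho$.
\end{prop}

\begin{proof}
Let $X$ be the set of these composition factors. It is permuted by the $\ell$-th
power map, and so by~$\gamma$. Since $\gamma$ also fixes $\overline\chi_\ell$, we
get $\epsilon X=X$ on~$I_\fL$.

Take a common multiple $r$ of the~$r_i$. As $X$ does not depend on the choice of
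the~$\theta_{r_i}$, we may take $\theta_{r_i}=\theta_r^{(\ell^r-1)/(\ell^{r_i}-1)}$.
Embed the group generated by $\theta_r$ in $\RR/\ZZ$ by
$\theta_r\mapsto1/(\ell^r-1)$, so that $\theta_{r_i}^b\mapsto b/(\ell^{r_i}-1)$.
Modulo $\ell^{r_i}-1$, multiplication by~$\ell$ permutes the digits of $b_i$
cyclically. Hence $X$ lies in the arc $[0,\frac{k}{\ell-1}]$, of length less
than~$\frac12$. If $\epsilon|_{I_\fL}$ had order $d\ge2$, then $X$ would contain
a coset of $\frac1d\ZZ/\ZZ$. But an arc containing such a coset has length at
least $1-\frac1d\ge\frac12$.
\end{proof}

\begin{rem}
The bound is sharp. The mod~$23$ representation of Ramanujan's $\Delta$ satisfies
the assumption with $k=11$, and it is induced from $\QQ(\sqrt{-23})$.
\end{rem}

\section{Residual inner twists in compatible systems}\label{sec:compatible}

In this section we prove Theorem~\ref{thm:main2}. The principle, that only
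finitely many characters can occur and that each false candidate is excluded by
one Frobenius element, is that of \cite[Theorem~4.6]{ADW}. We apply it directly
to the numbers~$a_\fp$.

\begin{setup}\label{setup:system}
\begin{itemize}
\item $F$ is a number field, $S$ a finite set of its finite places, and $L/K$ a
Galois extension of number fields with group~$\Gamma$. For a finite place
$\lambda$ of~$L$, we write $\ell$ for its residue characteristic and $S_\ell$ for
the places of~$F$ above~$\ell$. The residue field at~$\lambda$ of a subfield
$M\subseteq L$ is $\kappa_\lambda(M)$.
\item $\rho_\bullet=(\rho_\lambda)_\lambda$ is a \emph{compatible system}. Each
$\rho_\lambda:G_F\to\GL_n(\overline L_\lambda)$ is continuous and unramified
outside $S\cup S_\ell$. For $\fp\notin S\cup S_\ell$, the characteristic
polynomial of $\rho_\lambda(\Frob_\fp)$ has coefficients in the integers of~$L$
and is independent of~$\lambda$. Its trace is~$a_\fp$.
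\item For all but finitely many~$\lambda$, the image of $\rho_\lambda$ lies in
$\bG(\overline L_\lambda)$ and $\nu\circ\rho_\lambda=\psi\chi_\ell^a$. Here
$\chi_\ell$ is the cyclotomic character, $a\in\ZZ$, and $\psi:G_F\to L^\times$
has finite order; it is necessarily unramified outside~$S$. The other $\lambda$
are discarded.
\item In the linear case, $L$ contains all $n$-th roots of the values of~$\psi$.
\end{itemize}
\end{setup}

We consider the reduction $\rb_\lambda$ of $\rho_\lambda$ on a stable lattice
only when it is absolutely irreducible. In the symplectic case it is then
symplectic: scale the form to be integral with nonzero reduction, and note that
the radical of that reduction is a stable subspace. By Chebotarev's theorem and
Lemma~\ref{lem:traces}, $\rb_\lambda$ can be written over $\kappa_\lambda(L)$. Its
inner twists are taken relative to $\kappa_\lambda(L)/\kappa_\lambda(K)$.

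For $\gamma\in\Gamma$, extend $\gamma:L_{\gamma^{-1}\lambda}\to L_\lambda$ to the
algebraic closures and use it to transport $\rho_{\gamma^{-1}\lambda}$ to a
representation $\rho_\lambda^\gamma$ over $\overline L_\lambda$. It has Frobenius
traces $\gamma(a_\fp)$, and $\nu\circ\rho_\lambda^\gamma={}^\gamma\psi\,\chi_\ell^a$.

\begin{defi}\label{defi:system-twist}
An \emph{inner twist} of $\rho_\bullet$ is a pair $(\gamma,\epsilon)$, with
$\gamma\in\Gamma$ and $\epsilon:G_F\to L^\times$ a continuous character of finite
order, such that
\begin{align}
\gamma(a_\fp)&=\epsilon(\Frob_\fp)\,a_\fp
 \quad\text{for all but finitely many }\fp,\label{eq:ap}\\
{}^\gamma\psi&=\epsilon^w\psi.\label{eq:psi}
\end{align}
The $\gamma$ that occur form a group $\Gamma_{\rho_\bullet}$, with fixed field
$K_{\rho_\bullet}$. The system has \emph{complex multiplication} if
$(1,\eta)$ satisfies~\eqref{eq:ap} for some $\eta\ne1$.
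\end{defi}

\begin{rem}\label{rem:compare}
In~\cite{ADW}, condition~\eqref{eq:ap} is imposed for all $\fp\notin S$,
condition~\eqref{eq:psi} is omitted, and in Theorem~4.6 there symplectic systems
are assumed to have no complex multiplication. Under that assumption the two
definitions agree.

Indeed, \eqref{eq:ap} and Chebotarev's theorem give
$\Tr\rho_\lambda^\gamma=\Tr(\rho_\lambda\otimes\epsilon)$ on all of~$G_F$. Given
$\fp\notin S$, choose $\lambda$ of another residue characteristic and evaluate on
inertia and on Frobenius at~$\fp$. This shows that $\epsilon$ is unramified
at~$\fp$ and that \eqref{eq:ap} holds there. In the linear case
\eqref{eq:psi} follows, since in characteristic zero the traces of the powers of
a matrix determine its determinant. In the symplectic case, the identity
$\Tr x=\nu(x)\Tr x^{-1}$ shows that $\rho_\lambda^\gamma$ and
$\rho_\lambda\otimes\epsilon$ have the same multiplier wherever their trace is
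nonzero. So $(1,{}^\gamma\psi/\epsilon^2\psi)$ satisfies~\eqref{eq:ap}, and
\eqref{eq:psi} follows in the absence of complex multiplication.
\end{rem}

\begin{thm}\label{thm:residual}
In Set-up~\ref{setup:system}, suppose that the absolutely irreducible
$\rb_\lambda$ satisfy Assumption~\ref{ass:shape} at all $\fL\in S_\ell$, with $k$
independent of~$\lambda$. Then
$K_{[\rb_\lambda]}=\kappa_\lambda(K_{\rho_\bullet})$ for all but finitely many
of them.
\end{thm}

\begin{proof}
Let $\mu$ be the group of roots of unity of~$L$. By the Hermite--Minkowski
theorem, the set $\mathcal E$ of characters $G_F\to\mu$ unramified outside~$S$ is
finite. For each $(\gamma,\epsilon)\in\Gamma\times\mathcal E$
violating~\eqref{eq:ap}, choose $\fp\notin S$ with
$\gamma(a_\fp)-\epsilon(\Frob_\fp)a_\fp\ne0$, and discard the $\lambda$ dividing
this number or the norm $N\fp$. Discard also the $\lambda$ that ramify in $L/K$,
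divide $\#\mu$, or have $\ell\le2k+1$.

For a remaining~$\lambda$, reduction is injective on~$\mu$ and identifies the
decomposition group $D_\lambda\subseteq\Gamma$ with
$\Gal(\kappa_\lambda(L)/\kappa_\lambda(K))$. The fixed field of
$D_\lambda\cap\Gamma_{\rho_\bullet}$ is $\kappa_\lambda(K_{\rho_\bullet})$, so we
must show that $\Gamma_{[\rb_\lambda]}=D_\lambda\cap\Gamma_{\rho_\bullet}$. The
inclusion $\supseteq$ follows on reducing \eqref{eq:ap} and~\eqref{eq:psi}, by
Chebotarev's theorem and Lemma~\ref{lem:criterion}.

Conversely, let $(\gamma,\overline\epsilon)$ be an inner twist of~$\rb_\lambda$.
By~\eqref{eq:twist}, $\overline\epsilon^{\,w}$ is the reduction of
${}^\gamma\psi/\psi$. All $w$-th roots of the values of ${}^\gamma\psi/\psi$ lie
in~$\mu$. In the linear case this holds by hypothesis. In the symplectic case it
holds because $\#\mu$ is even, so that ${}^\gamma\psi=\psi^c$ with $c$ odd. Hence
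$\overline\epsilon$ lifts to a character $\epsilon:G_F\to\mu$
satisfying~\eqref{eq:psi}. This character is trivial on $\ker\rb_\lambda$, so it
is unramified outside $S\cup S_\ell$, and it is unramified at $S_\ell$ by
Proposition~\ref{prop:arc}. Thus $\epsilon\in\mathcal E$. Finally,
$\gamma(a_\fp)\equiv\epsilon(\Frob_\fp)a_\fp\pmod\lambda$ for all
$\fp\notin S\cup S_\ell$, which by our choice of~$\lambda$ forces~\eqref{eq:ap}.
So $\gamma\in\Gamma_{\rho_\bullet}$.
\end{proof}

\section{Application to huge residual images}\label{sec:huge}

In this section we prove Theorem~\ref{thm:main3}, without using
Theorem~\ref{thm:descent}, Proposition~\ref{prop:arc} or
Theorem~\ref{thm:residual}. We work in the symplectic case of
Set-up~\ref{setup:system} and put
\[
r_\fp=a_\fp^2/\psi(\Frob_\fp),\qquad K_0=\QQ(r_\fp\mid\fp\notin S).
\]
For modular forms this field is classical~\cite{Ri}, and
Proposition~\ref{prop:huge} extends to all even~$n$ an argument used for $n=2$ by
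Zywina \cite[\S4]{Zy}. For Siegel modular forms of genus two, Kumar, Kumari and
Weiss \cite[\S2]{KKW} obtain other generators of the inner twist field from the
isomorphism $\PGSp_4\cong\mathrm{SO}_5$. Proposition~\ref{prop:K0} adapts an
argument of Rajan \cite[\S2]{Ra}, with an open subgroup in place of the identity
component of the Zariski closure.

\begin{defi}[{\cite[Definition~5.1]{ADW}}]
A subgroup of $\GSp_n(\Fbar_\ell)$ is \emph{huge} if the transvections
$u\mapsto u+c\langle u,v\rangle v$ that it contains generate a
$\GSp_n(\Fbar_\ell)$-conjugate of $\Sp_n(\FF)$, for some subfield
$\FF\subseteq\Fbar_\ell$. We call $\lambda$ \emph{huge} if the image of
$\rb_\lambda$ is.
\end{defi}

\begin{prop}\label{prop:huge}
For all but finitely many huge~$\lambda$, the image of $\rb_\lambda^\proj$ is
conjugate to $\PSp_n(\kappa_\lambda(K_0))$ or $\PGSp_n(\kappa_\lambda(K_0))$.
\end{prop}

\begin{proof}
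Choose a finite set $T$ of places such that the $r_\fp$ with $\fp\in T$
generate~$K_0$. They are algebraic integers, so they generate an order of~$K_0$.
Let $\lambda$ be huge, with $\ell$ odd and prime to the index of this order and
to the norms of the places in~$T$. Then the reductions of the $r_\fp$ with
$\fp\notin S\cup S_\ell$ generate $\kappa_\lambda(K_0)$.

Conjugate so that the transvections in $\rb_\lambda(G_F)$ generate $\Sp_n(\FF)$.
This subgroup is normal and absolutely irreducible, so
Lemma~\ref{lem:normaliser} gives
\[
\Sp_n(\FF)\subseteq\rb_\lambda(G_F)\subseteq\Fbar_\ell^\times\GSp_n(\FF).
\]
As $\PSp_n(\FF)$ has index~$2$ in $\PGSp_n(\FF)$, the projective image is one of
these two groups.

It remains to identify~$\FF$. The function $x\mapsto(\Tr x)^2/\nu(x)$ is unchanged
by scalars, so its values on $\rb_\lambda(G_F)$ lie in~$\FF$. They include all
squares of~$\FF$, since every element of~$\FF$ is a trace in $\Sp_n(\FF)$. They
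therefore generate~$\FF$. By Chebotarev's theorem, these values are the
reductions of the numbers $r_\fp/(N\fp)^a$ with $\fp\notin S\cup S_\ell$. Hence
$\FF=\kappa_\lambda(K_0)$.
\end{proof}

\begin{prop}\label{prop:K0}
If infinitely many $\lambda$ are huge, then $\rho_\bullet$ has no complex
multiplication and $K_{\rho_\bullet}$ is the compositum $KK_0$.
\end{prop}

\begin{proof}
Let $U$ be any open normal subgroup of~$G_F$, and $\lambda$ a huge place with
$\ell\nmid[G_F:U]$. Transvections have order~$\ell$, so all those in
$\rb_\lambda(G_F)$ lie in $\rb_\lambda(U)$. Hence $\rho_\lambda|_U$ is absolutely
irreducible, and the image of every coset of~$U$ spans
$M_n(\overline L_\lambda)$. By Chebotarev's theorem,
\begin{equation}\label{eq:nonzero}
\text{every coset of $U$ contains $\Frob_\fp$ for infinitely many $\fp$ with
$a_\fp\ne0$.}
\end{equation}
Taking $U=\ker\eta$ excludes complex multiplication by~$\eta$.

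By Remark~\ref{rem:compare} and~\eqref{eq:psi}, $\Gamma_{\rho_\bullet}$ fixes
every~$r_\fp$. Conversely, let $\gamma\in\Gamma$ fix every~$r_\fp$. Take any
place~$\lambda_0$. The continuous function
$\Tr\rho_{\lambda_0}^\gamma+\Tr\rho_{\lambda_0}$ has the value $2n$ at the
identity, so it is nowhere zero on some open normal subgroup $U\subseteq\ker\psi$.
For all but finitely many $\fp$ with $\Frob_\fp\in U$, we then have
$\gamma(a_\fp)^2=a_\fp^2$ and $\gamma(a_\fp)+a_\fp\neq0$, that is,
$\gamma(a_\fp)=a_\fp$.

Now take a huge $\lambda$ with $\ell\nmid[G_F:U]$. On~$U$, the representation
$\rho_\lambda^\gamma$ has the same trace as the absolutely irreducible
$\rho_\lambda$, so after conjugation in $\GL_n$ they coincide on~$U$. As $U$ is
normal, $\rho_\lambda(g)^{-1}\rho_\lambda^\gamma(g)$ commutes with
$\rho_\lambda(U)$ for every~$g$, and is therefore a scalar $\epsilon(g)$. This
defines a character of $G_F/U$ satisfying~\eqref{eq:ap}. By~\eqref{eq:nonzero},
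each value of~$\epsilon$ is of the form $\gamma(a_\fp)/a_\fp$. So $\epsilon$ takes
values in~$L$, and $\gamma(r_\fp)=r_\fp$ gives~\eqref{eq:psi}. Thus
$\gamma\in\Gamma_{\rho_\bullet}$.
\end{proof}

The two propositions together yield the following theorem, which is vacuous if
only finitely many places are huge. By Remark~\ref{rem:compare}, the field
$K_{\rho_\bullet}$ in it is the one defined in~\cite{ADW}.

\begin{thm}\label{thm:huge}
Let $K=\QQ$. For all but finitely many huge~$\lambda$, the image of
$\rb_\lambda^\proj$ is conjugate to $\PSp_n(\kappa_\lambda(K_{\rho_\bullet}))$ or
$\PGSp_n(\kappa_\lambda(K_{\rho_\bullet}))$. \qed
\end{thm}

In particular, if the huge places have density one, so do the places where this
conclusion holds. For a general base field~$K$, the projective image, which does
not depend on~$K$, is still given by Proposition~\ref{prop:huge}. The formula of
the theorem then remains valid wherever
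$\kappa_\lambda(KK_0)=\kappa_\lambda(K_0)$, for instance at the places of degree
one.

\section{Application to the inverse Galois problem}\label{sec:IGP}

In this section we prove Theorem~\ref{thm:main4}. The local condition goes back
to Khare, Larsen and Savin~\cite{KLS}, and its use for prescribing the exponent
at a positive density of primes to Dieulefait and Wiese~\cite{DW}. In~\cite{ADW}
it serves to place a Gaussian period in $K_{\rho_\bullet}$. We instead examine a
single residual representation and then take a power of its Frobenius element.

We keep the notation of Section~\ref{sec:huge}, with $K=\QQ$. Densities are
measured on the rational primes below the places. This is the sense needed
in~\cite{ADW} and supplied by \cite[Corollary~1.6]{ADW2}.

\begin{defi}[{\cite[Definition~6.1]{ADW}}]
Let $\fq\in S$ lie above a prime $q\nmid2n$, with $F_\fq=\QQ_q$, and let $p$ be an
odd prime modulo which $q$ has order~$n$. Let $\delta$ be a tame symplectic
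character of $G_{\QQ_{q^n}}$ of order~$2p$ in the sense of \cite[\S3.1]{KLS}. The
system is \emph{maximally induced at $\fq$ of order~$p$} if, for all
$\lambda\nmid q$, the restriction of $\rho_\lambda$ to $G_{\QQ_q}$ is an
unramified twist of $\Ind_{G_{\QQ_{q^n}}}^{G_{\QQ_q}}\delta$.
\end{defi}

All we need about $\delta$ is that its restriction to inertia has order~$p$.
Since Frobenius acts on tame inertia by the $q$-th power, there is then an
element $\tau\in I_\fq$ such that $\rho_\lambda(\tau)$ is conjugate to
$\mathrm{diag}(\zeta,\zeta^q,\dots,\zeta^{q^{n-1}})$, with $\zeta$ a primitive
$p$-th root of unity. This matrix has order~$p$. It has determinant~$1$, because
$q^n\equiv1\not\equiv q\pmod p$.

\begin{thm}\label{thm:IGP}
Suppose that all $\lambda$ above a density one set of rational primes are huge,
and that $\rho_\bullet$ is maximally induced at $\fq$ of order~$p$. For each
$d\mid\frac{p-1}{n}$, there is a positive density set of primes $\ell$ having a
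place $\lambda\mid\ell$ at which the image of $\rb_\lambda^\proj$ is conjugate to
$\PSp_n(\FF_{\ell^d})$ or $\PGSp_n(\FF_{\ell^d})$.
\end{thm}

\begin{proof}
By Dirichlet's theorem, there is a huge place $\lambda_0$ to which
Proposition~\ref{prop:huge} applies, above a prime $\ell_0\ne q$ that is
unramified in~$L$ and is a primitive root modulo~$p$. Let $e$ be the degree of
$\FF=\kappa_{\lambda_0}(K_0)$ over $\FF_{\ell_0}$. After conjugation,
$\rb_{\lambda_0}(\tau)=cx$ with $c$ a scalar and $x\in\GSp_n(\FF)$. From
$(cx)^p=1$ and $\det(cx)=1$ we get $c^p,c^n\in\FF$. Since $n\mid p-1$, it follows
that $c\in\FF$. The eigenvalues of $\rb_{\lambda_0}(\tau)$ are thus permuted by
the $\ell_0^e$-th power map, so $\ell_0^e\equiv q^i\pmod p$ for some~$i$. Hence
$\ell_0^{en}\equiv1\pmod p$, which gives $\frac{p-1}{n}\mid e$. In particular
$d\mid e$.

For $\lambda$ unramified over~$\QQ$, the degree of $\kappa_\lambda(K_0)$ is the
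least $j\ge1$ such that $\Frob_\lambda^j\in\Gal(L/\QQ)$ fixes~$K_0$. It is
therefore equal to~$d$ whenever $\Frob_\lambda=\Frob_{\lambda_0}^{e/d}$. By
Chebotarev's theorem, the primes $\ell$ below such a place~$\lambda$ have positive
density. Outside a density zero set of these primes, $\lambda$ is huge and
Proposition~\ref{prop:huge} applies to it.
\end{proof}

\end{document}
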